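\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\tc}{\tilde{\mathfrak{c}}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\ST}{\mathrm{ST}}
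\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Fr}{Fr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem*{rems}{Remarks}

\begin{document}
\title{The Sato--Tate conjecture for families of characters of tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the limiting distribution of the automorphic characters of an arbitrary algebraic torus, ordered by the analytic conductor attached to a representation of its $L$-group. The family splits into countably many subfamilies of positive density, each with a product limit measure and a Sato--Tate group. Infinitely many may be needed. This disproves both finiteness assertions in the Sato--Tate conjecture for families of Sarnak, Shin and Templier, already for an essentially cuspidal family on $\GL_6$. For irreducible representations of the $L$-group we also show, unconditionally and for test functions of restricted support, that the low-lying zeros in each subfamily are governed by its Sato--Tate group.
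\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation and statement of results}\label{sec:results}
The statistical theory of $L$-functions starts from the following problem.

\begin{question}
If a family of automorphic representations is ordered by analytic conductor, how are the local components of its members distributed?
\end{question}

Sarnak, Shin and Templier \cite{SST} have conjectured a general answer, from which they read off the symmetry type of the low-lying zeros. Let $H$ be a connected reductive group over $\Q$ and $r:{}^LH\to\GL_m(\C)$ a representation. The transfers under $r$ of the discrete automorphic representations of $H$, possibly subject to local conditions at finitely many places, form what they call a \emph{harmonic family}.

\begin{conjecture}[{\cite[Conj.~1]{SST}}]
For some $p_0$, the family ordered by analytic conductor is equidistributed in $\cY=\prod_{p\geq p_0}\GL_m(\Q_p)^\wedge$ with respect to a measure $\nu$ with the following properties.
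\begin{enumerate}
\item[(i)] It is a probability measure supported on the tempered spectrum.
\item[(ii)] It is a finite sum of positive product measures.
\item[(iii)] Let $\nu_p^{\rm ur}$ be the unramified part of its projection at $p$, viewed on the conjugacy classes of $U(m)$. Then $y^{-1}\sum_{p_0\leq p<y}(\log p)\,\nu_p^{\rm ur}$ has a limit $\nu_{\ST}$ as $y\to\infty$.
\item[(iv)] The measure $\nu_{\ST}$ is a finite convex combination of pushforwards of Haar measures of irreducible compact subgroups of $U(m)$.
\end{enumerate}
\end{conjecture}

When the conductor is replaced by a growing level, weight or formal degree, statements of this kind were proved for wide classes of groups by Shin and Templier \cite{ShinTemplier} and by Kim, Shin and Templier \cite{KST}. Much less is known for the conductor itself. Lesesvre \cite{Les1} proved equidistribution for quaternion division algebras, and Brumley and Mili\'cevi\'c \cite{BM} conjectured an explicit limit measure for $\GL_m$. For tori, the number of characters of bounded conductor was found by Petrow \cite{Petrow}, after a special case due to Brooks and Petrow \cite{BP}.

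In this paper we answer the Question for the family of all automorphic characters of an arbitrary torus. Equidistribution, (i) and (iii) always hold. The decompositions in (ii) and (iv) exist if countable sums and arbitrary compact subgroups are allowed. As stated, both (ii) and (iv) are false.

Let $T$ be a torus over $\Q$ of dimension $n\geq1$, split by a finite Galois extension $K/\Q$ with group $G$. Write $X_*=X_*(T)=X^*(\widehat T)$. Let $r:\widehat T\rtimes G\to\GL_m(\C)$ be an algebraic representation, and let $M\subset X_*$ be the multiset of its $m$ weights. \emph{We assume throughout that $r$ is faithful on $\widehat T$}, that is, that $M$ spans $X_*$.

Let $S^+$ be the identity component of the group of real points of the maximal split subtorus of $T$. Let $\cA$ be the discrete group of characters of the compact group $T(\Q)S^+\backslash T(\A)$. The local components of $\chi\in\cA$ lie in the Pontryagin duals
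$$\Omega_p=T(\Q_p)^\wedge,\qquad \Omega_\infty=(T(\R)/S^+)^\wedge .$$
The local Langlands correspondence attaches to $\chi_v$ a tempered representation $r_*\chi_v$ of $\GL_m(\Q_v)$. We denote its analytic conductor \cite{IS} by $\fc_v(\chi_v)$, and put $\fc(\chi)=\prod_v\fc_v(\chi_v)$. For $\cC\subseteq\cA$ we write $\cC(X)=\{\chi\in\cC:\fc(\chi)\leq X\}$.

Let $\cL$ be the set of proper subgroups of $X_*$ spanned by subsets of $M$, including $0$. For $\Lambda\in\cL$ set
\begin{equation}\label{Adef}
d(\Lambda)=n-\rank\Lambda,\qquad a(\Lambda)=\#\{\mu\in M:\mu\notin\Lambda\},\qquad A=\max_{\Lambda\in\cL}\frac{d(\Lambda)+1}{a(\Lambda)} .
\end{equation}
The number $A$ is the exponent in \cite{Petrow}. Let $\cE\subseteq\cL$ be the set on which the maximum is attained. The invariant that decides the Conjecture is the $G$-stable lattice
\begin{equation}\label{flatdef}
\Lambda^\flat=\bigcap_{\Lambda\in\cE}\Lambda .
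\end{equation}
For a subgroup $\Lambda\subseteq X_*$, let $T_\Lambda$ be the torus with cocharacter lattice $\Lambda$, and $\alpha_\Lambda:T_\Lambda\to T$ the natural map. Its kernel is finite. For $\Lambda=\Lambda^\flat$ we obtain a map $\alpha^\flat:T^\flat\to T$ of tori over $\Q$.

\begin{definition}\label{celldef}
Let $\cB$ be the group of $x\in T(\Q)$ such that, for each $\Lambda\in\cE$, every element of $\Gal(\Qb/\Q)$ stabilizing $\Lambda$ has a fixed point in $\alpha_\Lambda^{-1}(x)\subset T_\Lambda(\Qb)$. Let $H_v\subseteq\Omega_v$ be the group of characters trivial on $\cB$ and on $\alpha^\flat(T^\flat(\Q_v))$. A \emph{cell} is a coset in $\cA$ of the subgroup
$$\cA_0=\{\chi\in\cA:\chi_v\in H_v\text{ for all }v\}.$$
\end{definition}

\begin{theorem}\label{MT1}
Every cell $\cC=\chi\cA_0$ has a positive density $w(\cC)=\lim_{X\to\infty}|\cC(X)|/|\cA(X)|$, and these densities add up to $1$. The sets $\cC(X)$ are equidistributed in $\prod_v\Omega_v$ with respect to $\nu_\cC=\bigotimes_v\nu_{\cC,v}$, where $\nu_{\cC,v}$ is the probability measure on $\chi_vH_v$ proportional to $\fc_v^{-A}$ times Haar measure. Consequently $\cA(X)$ is equidistributed with respect to $\sum_\cC w(\cC)\nu_\cC$.
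\end{theorem}

The image of this measure under $r_*$ is the measure $\nu$ of the Conjecture, for any $p_0$. To describe its average over $p$, let $\widehat T_u$ be the maximal compact subgroup of $\widehat T$, and let $D\subseteq\widehat T_u$ be the annihilator of $\Lambda^\flat$. Let $\varphi:W_{K/\Q}\to\widehat T_u\rtimes G$ be a global Langlands parameter of some member of $\cC$. We define the \emph{Sato--Tate group} of $\cC$ to be the compact group
\begin{equation}\label{STdef}
\ST_\cC=D\cdot\varphi(W_{K/\Q}).
\end{equation}

\begin{theorem}\label{MT2}
The limit in {\rm(iii)} exists for the measure $r_*\nu_\cC$. It is the pushforward $\nu_{\ST,\cC}$ under $r$ of the Haar probability measure of $\ST_\cC$. For the whole family, $\nu_\ST=\sum_\cC w(\cC)\nu_{\ST,\cC}$.
\end{theorem}

\begin{theorem}\label{MT3}
Suppose that $\Lambda^\flat\neq0$. Then there is no $p_0$ for which $\nu$ is a finite sum of positive product measures on $\cY$. Moreover, $\nu_\ST$ is not a finite convex combination of pushforwards of Haar measures of compact subgroups of $U(m)$. The same holds after imposing finitely many conditions $\chi_v\in B_v$, where each $B_v\subseteq\Omega_v$ is open and closed and contains the trivial character.
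\end{theorem}

\begin{corollary}\label{cor}
Let $r$ be irreducible. Then the family $r_*\cA$ satisfies {\rm(i)} and {\rm(iii)}, and it satisfies {\rm(iv)} if and only if $\Lambda^\flat=0$. If $\cB$ is trivial, for instance if $A=(n+1)/m$, then it satisfies the whole Conjecture. There is an essentially cuspidal family of this kind on $\GL_6$ for which {\rm(ii)} and {\rm(iv)} fail.
\end{corollary}
\begin{proof}
If $\Lambda^\flat=0$, then $\ST_\cC=\widehat T_u\rtimes G$ for every cell. If $A=(n+1)/m$, then $0\in\cE$ and so $\cB=1$. If $\cB=1$, then $T^\flat$ is trivial and there is only one cell. Now apply the three theorems and Example \ref{mainexample} below.
\end{proof}

We turn to the zeros of the $L$-functions $L(s,\chi,r)$. These are meromorphic by Brauer induction. Let $h$ be an even function whose Fourier transform $\widehat h$ is real, smooth and compactly supported, and put
$$\Delta_X(\chi)=\sum_{\gamma}h\Big(\frac{\gamma\log X}{2\pi}\Big).$$
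Here $\frac12+i\gamma$ runs over the zeros of $L(s,\chi,r)$ in $0<\real s<1$, and poles, if there are any, are counted with negative multiplicity. As in \cite{SST}, define the indicators
$$i_1(\cC)=\int_{\ST_\cC}|\tr r(g)|^2dg,\qquad i_2(\cC)=\int_{\ST_\cC}(\tr r(g))^2dg,\qquad i_3(\cC)=\int_{\ST_\cC}\tr r(g^2)\,dg .$$

\begin{theorem}\label{MT4}
Let $r$ be irreducible and $k\geq1$. Suppose that $\widehat h$ is supported in $(-u,u)$, where $u=(A-n/m)/k\geq1/(km)$. For every cell $\cC$, the first $k$ moments of $\Delta_X$ over $\cC(X)$ tend to those of the Gaussian with mean and variance
$$\widehat h(0)-\tfrac12i_3(\cC)h(0)\qquad\text{and}\qquad\big(i_1(\cC)+i_2(\cC)\big)\int_\R|t|\,\widehat h(t)^2\,dt .$$
The first $k$ moments over $\cA(X)$ tend to those of the mixture of these Gaussians with weights $w(\cC)$.
\end{theorem}

\begin{rems}
\begin{enumerate}
\item Suppose that $r(\ST_\cC)$ is irreducible. By a theorem of Hughes and Rudnick \cite{HR1}, the limits in Theorem \ref{MT4} are then the moments for large unitary, symplectic or special orthogonal matrices, according as $i_3(\cC)=0$, $1$ or $-1$. This agrees with the universality conjecture \cite[Conj.~2]{SST}. We do not prove that conjecture in full: the support is restricted, and we do not separate the two root numbers.
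\item Low-lying zeros have been studied before in various particular families of characters, for example in \cite{HR2,FI,Waxman}, and in the universal family of a definite quaternion algebra \cite{Les2}.
\item Theorem \ref{MT3} does not conflict with \cite{ShinTemplier,KST}, where other orderings lead to the Plancherel measure. It shows that the ordering in the Conjecture cannot in general be replaced by one of those.
\item We do not treat families required to be unramified outside a finite set of places. We also leave (ii) undecided when $\Lambda^\flat=0$ and $\cB\neq1$.
\end{enumerate}
\end{rems}

\subsection{Examples}

\begin{example}
Let $T$ be the norm one torus of a real or imaginary quadratic field, and $r$ the two-dimensional representation with weights $\pm1$. Then $\cL=\{0\}$ and $A=1$, so there is one cell. Its Sato--Tate group is $O(2)$, and the zeros have symplectic symmetry.
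\end{example}

\begin{example}\label{mainexample}
Let $K=\Q(\zeta_7)$, let $F$ be its real cubic subfield, and let $\iota\in G$ be complex conjugation. Let $T$ be the quotient of $\Res_{K/\Q}\G_m$ by the norm one torus of $F$. Then $X_*$ is generated by elements $\mu_g$, $g\in G$, subject to the relations that $\lambda=\mu_g+\mu_{\iota g}$ is independent of $g$. Let $r$ be induced from one of the characters $\mu_g$ of $\widehat T$. It is irreducible, and $n=4$, $m=6$. If $\theta$ is the pullback of $\chi$ to $\A_K^\times$, then $L(s,\chi,r)$ is the Hecke $L$-function $L(s,\theta)$. Since $K/\Q$ is cyclic, $r_*\chi$ is automorphic \cite{AC}.

After relabelling, $X_*$ has a basis $\mu_1,\mu_2,\mu_3,\lambda$, and $M$ consists of the three pairs $\{\mu_i,\lambda-\mu_i\}$. A member of $\cL$ is spanned either by $j\leq3$ weights from different pairs, or by $j\in\{1,2\}$ whole pairs. The ratio in \eqref{Adef} is then
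$$\frac{5-j}{6-j}\qquad\text{or}\qquad\frac{4-j}{6-2j},$$
respectively. So $A=1$, the set $\cE$ consists of the three lattices $\langle\lambda,\mu_i,\mu_j\rangle$, and $\Lambda^\flat=\Z\lambda\neq0$. Thus Theorem \ref{MT3} applies.

Here $T^\flat=\G_m$ and $\cB=\lambda(\Q^\times)$. The cells are the fibers of the surjection $\chi\mapsto\psi=\chi\circ\lambda$ onto the group of Dirichlet characters. Concretely, $\theta|_{\A_F^\times}=\psi\circ\Nm_{F/\Q}$, and \emph{every Dirichlet character $\psi$ occurs for a positive proportion of the family}.

The six weights remain distinct on $D$ and are permuted transitively by $\ST_\cC$. Hence every $r(\ST_\cC)$ is irreducible, and the family is essentially cuspidal in the sense of \cite{SST}. In fact, by Lemma \ref{atoms} the six conjugates of $\theta$ are distinct, and so $r_*\chi$ is cuspidal, for all $\chi$ outside a set of density zero.

The Weil group acts on the $D$-invariants of $r\otimes r$ as $\psi\otimes\C[G]$, and the exchange of the two factors acts as $\iota$. So $(i_2,i_3)=(1,\psi(-1))$ if $\psi$ has conductor dividing $7$, and $(i_2,i_3)=(0,0)$ otherwise. By Theorem \ref{MT4}, unitary, symplectic and orthogonal zero statistics each occur with positive proportion in this one family.
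\end{example}

\subsection{Relation to the Manin and Malle conjectures}
For a height other than the anticanonical one, Batyrev and Tschinkel \cite{BT} predict that the rational points of a variety may distribute themselves among the fibers of a fibration, individual fibers receiving positive proportions. The map $\chi\mapsto\chi\circ\alpha^\flat$ plays the role of that fibration. The finite group $\cB/\alpha^\flat(T^\flat(\Q))$ plays the role of a Brauer group.

Related phenomena are known for number fields. Wood \cite{Wood} showed that independence of local conditions in abelian extensions depends on the ordering. Loughran and Santens \cite{LS} explain such effects by unbalanced heights and partially unramified Brauer groups. Definition \ref{celldef} is an automorphic counterpart of these ideas, though we use none of these results.

\subsection{Outline of the proof}
A character of $T$ is a collection of local characters whose product is trivial on a group of $S$-units. Fourier expansion of this condition produces one Euler product for each unit $x$. This is the method of Petrow \cite{Petrow}; see also \cite{Wood,FLN} for abelian extensions. From \cite{Petrow} we also take the interpretation of the leading Euler coefficients as point counts on fibers of maps of tori, and the matroid criterion for convergence of the local integrals. We prove the forms of these that we need. The argument has five steps.
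\begin{enumerate}
\item Estimate the local character sums and integrals (sections \ref{sec:nonarch} and \ref{sec:arch}).
\item Show that only $x\in\cB$ contribute to the main term, and that $\alpha^\flat(T^\flat(\Q))$ has finite index in $\cB$ (section \ref{sec:global}).
\item Deduce that the local components equidistribute in a closed subgroup in which $\prod H_v$ is open, and that no mass escapes (sections \ref{sec:pf1} and \ref{sec:pf2}).
\item Distinguish infinitely many cells by tail events and by roots of unity (section \ref{sec:pf3}).
\item For the zeros, show that the Euler products arising from the explicit formula converge absolutely for $\real s>n/m$, and treat the terms of second order by a sieve (section \ref{sec:zeros}).
\end{enumerate}

\subsection{Index of notation}
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Notation & Meaning & Location\\
\hline\hline
$\cL$, $\cE$, $d$, $a$, $A$ & lattices spanned by weights and their invariants & \eqref{Adef}\\
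$\Lambda^\flat$, $T^\flat$, $D$ & the intersection of $\cE$, its torus, its annihilator & \S\ref{sec:results}\\
$\cB$, $H_v$, $\cA_0$ & the groups defining the cells & Def.~\ref{celldef}\\
$\theta_{\chi,\lambda}$, $\tau_\chi$ & Hecke characters of $K$, traces of Frobenius & \S\ref{sec:LLC}\\
$A_0$, $\tc_v$ & local abscissa of convergence, gauge & \S\ref{sec:tools}\\
$a(\eta)$, $E_p(\Lambda)$ & conductor exponent, a group of tame characters & \S\ref{sec:unram}\\
$\Gamma$, $\Omega_\Sigma$, $q(\eta)$ & $\Sigma$-units, characters at $\Sigma$, conductor outside $\Sigma$ & \S\ref{sec:ant}\\
$\cN(X)$ & $X^A(\log X)^{b-1}$ & \S\ref{sec:zeta}\\
\hline
\end{tabular}
\end{center}
Implied constants may always depend on $T$, $K$ and $r$.

\section{Background and notation}

\subsection{The Langlands correspondence and conductors}\label{sec:LLC}
We use the correspondence for tori \cite{Langlands}, \cite[\S9]{Borel}, and refer to \cite{Tate} for Weil groups. Every $\chi\in\cA$ has a parameter $\varphi:W_{K/\Q}\to\widehat T_u\rtimes G$ whose localizations are the parameters of the $\chi_v$. Let $\Nm$ denote the norm map of $T$ from $K$ to $\Q$, or its local analogue. For $\lambda\in X_*$, the restriction of $\lambda\circ\varphi$ to the id\`ele class group $C_K$ is the Hecke character
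$$\theta_{\chi,\lambda}=\chi\circ\Nm\circ\lambda .$$
It is trivial on the diagonal subgroup $\R_{>0}$. So $\varphi$ factors through the compact group $W_{K/\Q}/\R_{>0}$.

Let $\fp\mid p$ be a prime of $K$ with ramification index $e$. Let $a_\mu$ be the conductor exponent of the character $\chi_p\circ\Nm\circ\mu$ of $K_\fp^\times$. The restriction of $r\circ\varphi_p$ to $W_{K_\fp}$ is the sum of these characters over $\mu\in M$. Restriction multiplies the Artin exponent by at most $e$, and preserves it if $e=1$. Hence
\begin{equation}\label{condp}
\fc_p(\chi_p)\geq\prod_{\mu\in M}p^{a_\mu/e},\qquad\text{with equality if }e=1 .
\end{equation}
Each function $\fc_v$ is continuous on $\Omega_v$.

Suppose that $e=1$, and let $\sigma\in G$ be the Frobenius element at $\fp$. Write $T(\Z_p)$ for the maximal compact subgroup of $T(\Q_p)$. The valuation identifies $T(\Q_p)/T(\Z_p)$ with $X_*^\sigma$. For $\lambda\in X_*^\sigma$, the composite of $\lambda$ with the $\widehat T$-component of $\varphi_p$ corresponds to $\chi_p\circ\lambda$ under class field theory. In particular,
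\begin{equation}\label{satake}
\lambda(t)=\chi_p(\lambda(p))\qquad\text{if $\chi_p$ is unramified and }\varphi_p(\Fr)=t\rtimes\sigma .
\end{equation}
Let $\tau_\chi(p^j)$ be the trace of $\Fr^j$ on the inertia invariants of $r\circ\varphi_p$. Only weight spaces $V_\mu$ with $\sigma\mu=\mu$ contribute to $\tau_\chi(p)$. Summing over the distinct such weights gives
\begin{equation}\label{trace}
\tau_\chi(p)=\sum_{\sigma\mu=\mu}\tr\big(r(\sigma)|V_\mu\big)\int_{\Z_p^\times}\chi_p(\mu(py))\,d^\times y .
\end{equation}

\subsection{Some tools}\label{sec:tools}

\begin{theorem}[Delange \cite{Delange}]\label{delange}
Suppose that a Dirichlet series $\sum c_jj^{-s}$ with $c_j\geq0$ converges for $\real s>A>0$. Suppose that it continues holomorphically to each point of $\real s=A$, except for a pole at $A$ with leading term $\kappa(s-A)^{-b}$, $b\geq1$. Then
$$\sum_{j\leq Y}c_j\sim\frac{\kappa}{A\,(b-1)!}\,Y^A(\log Y)^{b-1}.$$
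\end{theorem}

\begin{theorem}[Hecke, Weil]\label{hecke}
The Frobenius classes $\Fr_p$, ordered by the size of $p$, are equidistributed in the conjugacy classes of every Lie quotient of $W_{K/\Q}/\R_{>0}$.
\end{theorem}
This follows from Brauer induction for Weil groups \cite[\S2.3]{Tate} and the non-vanishing of Hecke $L$-functions on $\real s=1$, by \cite[Appendix to Ch.~I]{Serre}.

Put $A_0=\max_{\Lambda\in\cL}d(\Lambda)/a(\Lambda)$, so that $0<A_0<A$. We set $d(X_*)=a(X_*)=0$. Let $\ft_v$ be the Lie algebra of $T(\Q_v)$. For a place $w\mid v$ of $K$ we have $\ft_v\otimes K_w=X_*\otimes K_w$. So $\xi(\mu)\in K_w$ is defined for $\xi\in\ft_v^*$ and $\mu\in X_*$. We extend the usual absolute value of $\Q_v$ to $K_w$.

\begin{lemma}\label{BL}
For every place $v$ and every $s>A_0$, we have $\int_{\ft_v^*}\prod_{\mu\in M}(1+|\xi(\mu)|)^{-s}\,d\xi<\infty$.
\end{lemma}
At the archimedean place, such integrals are treated in \cite{Petrow} by the Brascamp--Lieb inequality and polymatroid intersection. The greedy algorithm gives a proof at all places.
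\begin{proof}
Fix $\xi$ and put $c_\mu=\log(1+|\xi(\mu)|)$. Choose a basis $B\subseteq M$ of $X_*\otimes\Q$ greedily, in order of increasing $c_\mu$. If $\Lambda_t$ is the span of the $\mu$ with $c_\mu\leq t$, then
$$\#\{\mu\in B:c_\mu>t\}=d(\Lambda_t)\leq A_0\,a(\Lambda_t)\leq A_0\,\#\{\mu\in M:c_\mu>t\}.$$
Integration over $t\geq0$ gives $\sum_Bc_\mu\leq A_0\sum_Mc_\mu$. So the integrand is at most the sum over all bases $B$ of $\prod_{\mu\in B}(1+|\xi(\mu)|)^{-s/A_0}$.

Expand each form $\xi(\mu)$, $\mu\in B$, in a basis of $K_w/\Q_v$. By multilinearity of the determinant, we can select one component of each so that the $n$ selected $\Q_v$-linear forms are independent. In these coordinates the integral is bounded by a product of one-dimensional integrals, which converge because $s/A_0>1$.
\end{proof}

\begin{definition}
A \emph{gauge} on $\Omega_v$ is a continuous function $\tc_v\geq1$ such that
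\begin{enumerate}
\item $\fc_v\gg\tc_v$;
\item $\tc_v(\omega\omega')\asymp\tc_v(\omega)$ uniformly for $\omega\in\Omega_v$ and $\omega'$ in any fixed compact set;
\item $\tc_v^{-s}$ is integrable on $\Omega_v$ for every $s>A_0$.
\end{enumerate}
\end{definition}

\section{Local non-archimedean theory}\label{sec:nonarch}

\subsection{Local character sums, unramified case}\label{sec:unram}
Let $N_0\geq1$ annihilate the torsion of $X_*/\Lambda$ for all $\Lambda\in\cL$. We call $p$ \emph{good} if it is unramified in $K$ and does not divide $N_0$. In this subsection $p$ is good, and all estimates are uniform in $p$.

Fix $\fp\mid p$ with Frobenius $\sigma$, ring of integers $\cO\subset K_\fp$ and residue field $\F$. The group $U_0=T(\Z_p)$ is filtered by $U_j=(X_*\otimes(1+p^j\cO))^\sigma$. We have $U_0/U_1=T(\F_p)$ and $U_j/U_{j+1}=(X_*\otimes\F)^\sigma$ for $j\geq1$. For an unramified torus the norm is surjective on each step of this filtration, by Lang's theorem and the surjectivity of the trace.

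For a character $\eta$ of $T(\Z_p)$, let $a_\mu(\eta)$ be the conductor exponent of $\eta\circ\Nm\circ\mu$ on $\cO^\times$, and let $a(\eta)=\sum_{\mu\in M}a_\mu(\eta)$. By \eqref{condp}, every extension of $\eta$ to $T(\Q_p)$ has conductor $p^{a(\eta)}$. Since $M$ spans $X_*$, the character $\eta$ is trivial on $U_j$ if and only if $\max_\mu a_\mu(\eta)\leq j$.

For $\sigma$-stable $\Lambda$, let $E_p(\Lambda)$ be the group of characters of $T(\F_p)/\alpha_\Lambda(T_\Lambda(\F_p))$. For $x\in T(\Z_p)$, let $n_{p,\Lambda}(x)$ be the number of preimages in $T_\Lambda(\F_p)$ of the reduction of $x$. It is $O(1)$ for $\Lambda\in\cL$. Orthogonality gives
\begin{equation}\label{orth}
\sum_{\eta\in E_p(\Lambda)}\eta(x)=n_{p,\Lambda}(x)\frac{|T(\F_p)|}{|T_\Lambda(\F_p)|}=n_{p,\Lambda}(x)\,p^{d(\Lambda)}\big(1+O(p^{-1})\big).
\end{equation}

For $c\in\Z_{\geq0}^M$, let $\Pi(c)$ be the group of $\eta$ with $a_\mu(\eta)\leq c_\mu$ for all $\mu$. Let $\Lambda_{c,j}$ be the span of the $\sigma$-orbits of the weights with $c_\mu\leq j$.

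\begin{lemma}\label{Pic}
We have $|\Pi(c)|\ll\prod_{j\geq0}p^{d(\Lambda_{c,j})}$, uniformly in $c$.
\end{lemma}
\begin{proof}
Let $j\geq1$. If $\eta\in\Pi(c)$ is trivial on $U_{j+1}$, then its restriction to $U_j/U_{j+1}$ kills $(\Lambda_{c,j}\otimes\F)^\sigma$. This subspace has codimension $d(\Lambda_{c,j})$ over $\F_p$, because $p\nmid N_0$. So there are at most $p^{d(\Lambda_{c,j})}$ such restrictions. The members of $\Pi(c)$ trivial on $U_1$ form the group $E_p(\Lambda_{c,0})$, whose order is given by \eqref{orth} with $x=1$.
\end{proof}

Put $\beta(s)=\max_{\Lambda\in\cL}(d(\Lambda)-s\,a(\Lambda))$. Then $\beta(A)=-1$, and $\beta(s)<0$ for $s>A_0$.

\begin{lemma}\label{wild}
For $s>A_0$ and $l\in\{1,2\}$, the sum of $p^{-sa(\eta)}$ over all $\eta$ with $\max_\mu a_\mu(\eta)\geq l$ is $O_s(p^{l\beta(s)})$.
\end{lemma}
\begin{proof}
Let $c=(a_\mu(\eta))_\mu$ be the exponent vector of some $\eta$, with largest entry $i$. The $\lambda\in X_*$ for which $\eta\circ\Nm\circ\lambda$ has exponent at most $j$ form a $\sigma$-stable group. Hence the weights outside $\Lambda_{c,j}$ are exactly those with $c_\mu>j$. It follows that $\Lambda_{c,j}\in\cL$ for $j<i$, and that
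\begin{equation}\label{layers}
a(\eta)=\sum_{j<i}a(\Lambda_{c,j}).
\end{equation}
By Lemma \ref{Pic}, the characters with exponent vector $c$ contribute $O(p^{i\beta(s)})$. There are at most $(i+1)^m$ such vectors, and we sum over $i\geq l$.
\end{proof}

Call $\eta$ \emph{extremal} if it is trivial or lies in $E_p(\Lambda)$ for some $\sigma$-stable $\Lambda\in\cE$.

\begin{proposition}\label{localfactor}
There is $\delta>0$ such that the following hold for $\real s\geq A-\delta$. The sum of $|p^{-sa(\eta)}|$ over non-extremal $\eta$ is $O(p^{-1-\delta})$. If $R_p\subseteq T(\Z_p)^\wedge$ contains all extremal characters and $x\in T(\Z_p)$, then
$$\sum_{\eta\in R_p}\frac{\eta(x)}{p^{sa(\eta)}}=1+\sum_{\substack{\Lambda\in\cE\\ \sigma\Lambda=\Lambda}}\frac{n_{p,\Lambda}(x)-\mathbf{1}_{d(\Lambda)=0}}{p^{1+a(\Lambda)(s-A)}}+O(p^{-1-\delta}).$$
\end{proposition}
\begin{proof}
By Lemma \ref{wild}, characters non-trivial on $U_1$ contribute $O(p^{-2+2m\delta})$. A non-trivial character $\eta$ of $T(\F_p)$ has a \emph{type} $\Lambda\in\cL$, namely the span of the weights with $a_\mu(\eta)=0$. The type is $\sigma$-stable, $\eta\in E_p(\Lambda)$, and $a(\eta)=a(\Lambda)$. If $\Lambda\notin\cE$, then $d(\Lambda)-Aa(\Lambda)<-1$. So for small $\delta$ the characters of such types contribute $O(p^{-1-\delta})$ in absolute value.

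Now let $\Lambda\in\cE$ be $\sigma$-stable. A member of $E_p(\Lambda)$ which is not of type $\Lambda$ is trivial or has type $\Lambda'\supsetneq\Lambda$. In the second case
$$d(\Lambda')+1\leq Aa(\Lambda')<Aa(\Lambda)=d(\Lambda)+1 .$$
So there are $O(p^{d(\Lambda)-1})$ such members if $d(\Lambda)\geq1$, and the trivial character is the only one if $d(\Lambda)=0$. We conclude by \eqref{orth}, since $d(\Lambda)-sa(\Lambda)=-1-a(\Lambda)(s-A)$.
\end{proof}

For $x$ in general position there is much more cancellation.

\begin{lemma}\label{generic}
Suppose that the reduction of $x\in T(\Z_p)$ lies on none of the subtori $\alpha_\Lambda(T_\Lambda)$ with $\Lambda\in\cL$ and $d(\Lambda)\geq1$. Then $\sum_{a(\eta)=i}\eta(x)\ll(i+1)^m$ for all $i\geq0$.
\end{lemma}
\begin{proof}
By inclusion--exclusion it is enough to show that $\sum_{\eta\in\Pi(c)}\eta(x)\ll1$ for every $c$. If $d(\Lambda_{c,0})=0$, this follows from Lemma \ref{Pic}. Otherwise $\eta\mapsto\eta(x)$ is non-trivial on the subgroup $E_p(\Lambda_{c,0})$ of $\Pi(c)$, and the sum vanishes.
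\end{proof}

\subsection{Local convergence, ramified case}

\begin{proposition}\label{gaugep}
There is a gauge on $\Omega_p$ for every prime $p$.
\end{proposition}
\begin{proof}
Choose a lattice $\mathfrak l\subset\ft_p$ which the exponential maps isomorphically onto an open subgroup of $T(\Q_p)$. Let $\mathbf e_p$ be the standard additive character of $\Q_p$. For $\chi_p\in\Omega_p$ we have $\chi_p\circ\exp=\mathbf e_p\circ\xi$ on $\mathfrak l$ for a unique $\xi\in\ft_p^*/\mathfrak l^\perp$. The map $\chi_p\mapsto\xi$ has compact open kernel. Let $C\geq1$ bound all the $|\xi(\mu)|$ for $\xi\in\mathfrak l^\perp$, and put
$$\tc_p(\chi_p)=\prod_{\mu\in M}\max(C,|\xi(\mu)|).$$
This is well defined and has property (2). It has property (3) by Lemma \ref{BL}. For $z$ in a fixed small ideal of $K_\fp$,
$$\chi_p\big(\Nm\mu(\exp z)\big)=\mathbf e_p\big(\tr_{K_\fp/\Q_p}(z\,\xi(\mu))\big).$$
Hence $|\xi(\mu)|\ll p^{a_\mu/e}$, and property (1) follows from \eqref{condp}.
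\end{proof}

\section{Local archimedean theory}\label{sec:arch}

\begin{proposition}\label{gaugeinf}
There is a gauge on $\Omega_\infty$.
\end{proposition}
\begin{proof}
Write $\chi_\infty(\exp Z)=e^{i\xi(Z)}$ with $\xi\in\ft_\infty^*$, and put $\tc_\infty(\chi_\infty)=\prod_{\mu\in M}(1+|\xi(\mu)|)$. Property (2) is clear. The restriction of $r\circ\varphi_\infty$ to $\C^\times$ is the sum over $\mu\in M$ of the characters $e^z\mapsto\exp(2i\real(z\xi(\mu)))$. By \cite[\S3]{Tate}, its $L$-factor is therefore $\prod_{\mu\in M}\Gamma_\R(s+\kappa_\mu)$, with
\begin{equation}\label{kappa}
\real\kappa_\mu\geq0\qquad\text{and}\qquad|\kappa_\mu|=|\xi(\mu)|+O(1).
\end{equation}
Since $\fc_\infty\asymp\prod_\mu(1+|\kappa_\mu|)$, this gives property (1).

The map $\chi_\infty\mapsto\xi$ has finite kernel, and its image is a closed subgroup $\Xi$ of $\ft_\infty^*$. By Lemma \ref{BL} and Fubini's theorem, $\prod_\mu(1+|\xi(\mu)|)^{-s}$ is integrable on some coset of $\Xi$. A fixed translation changes this function by a bounded factor. So it is integrable on $\Xi$, which is property (3).
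\end{proof}

\section{Global theory}\label{sec:global}

\subsection{Units and cells}\label{sec:ant}
For $\Lambda\in\cE$ the map $\alpha^\flat$ factors through $\alpha_\Lambda$. Hence $\alpha^\flat(T^\flat(\Q))\subseteq\cB$.

\begin{lemma}\label{finiteindex}
The group $\cB/\alpha^\flat(T^\flat(\Q))$ is finite.
\end{lemma}
\begin{proof}
Let $K'=K(\zeta_{N_0})$. For $\Lambda\in\cE$ the kernel of $\alpha_\Lambda$ is killed by $N_0$, so its points are defined over $K'$. An element of $\Gal(\Qb/K')$ which fixes one point of a fiber $\alpha_\Lambda^{-1}(x)$ therefore fixes all of them. Thus
$$\cB\subseteq\bigcap_{\Lambda\in\cE}\alpha_\Lambda(\Lambda\otimes K'^\times).$$
Write $K'^\times=W\times\Phi$ with $W$ finite and $\Phi$ free abelian. The intersection above is contained in $(X_*\otimes W)\times(\Lambda^\flat\otimes\Phi)$. So $\cB\cap\alpha^\flat(T^\flat(K'))$ has finite index in $\cB$. Finally, the quotient of $T(\Q)\cap\alpha^\flat(T^\flat(K'))$ by $\alpha^\flat(T^\flat(\Q))$ embeds in the finite group $H^1(\Gal(K'/\Q),(\ker\alpha^\flat)(K'))$.
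\end{proof}

Fix representatives $x_i\in\cB$ of the cosets in Lemma \ref{finiteindex}. We call a finite set of places $\Sigma$ \emph{large} if
\begin{itemize}
\item it contains $\infty$, $2$ and all primes that are not good;
\item every $x_i$ lies in $T(\Z_p)$ for $p\notin\Sigma$;
\item $T(\A)=T(\Q)\prod_{v\in\Sigma}T(\Q_v)\prod_{p\notin\Sigma}T(\Z_p)$, and likewise for $T^\flat$.
\end{itemize}
Large sets exist by the finiteness of class numbers, and finite supersets of large sets are large. Given a large $\Sigma$, put
$$T_\Sigma=\Big(\prod_{v\in\Sigma}T(\Q_v)\Big)/S^+,\qquad\Omega_\Sigma=T_\Sigma^\wedge,\qquad\Gamma=T(\Q)\cap\prod_{p\notin\Sigma}T(\Z_p).$$
We write $\fc_\Sigma$, $\tc_\Sigma$, $H_\Sigma$ for the products over $v\in\Sigma$, and define $T^\flat_\Sigma$, $\Gamma^\flat$ in the same way as $T_\Sigma$, $\Gamma$. The group $\Gamma$ is a finitely generated cocompact lattice in $T_\Sigma$. Restriction gives a bijection
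\begin{equation}\label{pairs}
\cA\simeq\Big\{(\chi_\Sigma,\eta)\in\Omega_\Sigma\times\bigoplus_{p\notin\Sigma}T(\Z_p)^\wedge:\ \chi_\Sigma(x)\eta(x)=1\text{ for all }x\in\Gamma\Big\}.
\end{equation}
For each fixed $\eta$, the component $\chi_\Sigma$ runs over a coset of the lattice $\Gamma^\perp\subset\Omega_\Sigma$. We have $\fc(\chi)=\fc_\Sigma(\chi_\Sigma)q(\chi)$, where $q(\chi)=q(\eta)=\prod_{p\notin\Sigma}p^{a(\eta_p)}$.

For $p\notin\Sigma$, let $R_p^\flat$ be the group of characters of $T(\Z_p)$ trivial on $\alpha^\flat(T^\flat(\Z_p))$ and on all $x_i$. Let $\cA_\Sigma$ be the group of $\chi$ with $\eta_p\in R_p^\flat$ for all $p\notin\Sigma$. Let $H'_\Sigma\subseteq\Omega_\Sigma$ be the annihilator of $\Gamma\cap\cB$.

\begin{lemma}\label{cells}
\begin{enumerate}
\item The group $R_p^\flat$ contains every extremal character.
\item Every member of $R_p^\flat$ is trivial on $\Gamma\cap\cB$. In particular $\chi_\Sigma\in H'_\Sigma$ for $\chi\in\cA_\Sigma$.
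\item The group $H_\Sigma$ is an open subgroup of $H'_\Sigma$.
\item We have $\cA_0=\{\chi\in\cA_\Sigma:\chi_\Sigma\in H_\Sigma\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $\Lambda\in\cE$ be $\sigma$-stable. Then $E_p(\Lambda)$ kills $\alpha^\flat(T^\flat(\Z_p))$, since $\alpha^\flat$ factors through $\alpha_\Lambda$. Take a Frobenius element in $\Gal(\Qb/\Q)$ at a prime above $\fp$. It fixes some $y\in\alpha_\Lambda^{-1}(x_i)$. The point $y$ has valuation zero at that prime, because $x_i$ does and $\Lambda\otimes\Q\to X_*\otimes\Q$ is injective. Its reduction lies in $T_\Lambda(\F_p)$, so $E_p(\Lambda)$ kills $x_i$.

(2) If $x_i\alpha^\flat(y)\in\Gamma$ with $y\in T^\flat(\Q)$, then $y\in\Gamma^\flat$, by the same consideration of valuations. So $\Gamma\cap\cB$ is generated by $\alpha^\flat(\Gamma^\flat)$ and the $x_i$.

(3) Clearly $H_\Sigma\subseteq H'_\Sigma$. Composition with $\alpha^\flat$ maps $H'_\Sigma$ continuously to the dual of the compact group $T^\flat_\Sigma/\Gamma^\flat$. This dual is discrete, so the kernel is open. On the kernel, each function $\omega\mapsto\omega_v(x_i)$ takes values in a finite group of roots of unity, by Lemma \ref{finiteindex}. The group $H_\Sigma$ is the locus where all these finitely many functions equal $1$.

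(4) The inclusion $\subseteq$ is clear. If $\chi$ belongs to the right hand side, then $\chi\circ\alpha^\flat$ is trivial on $T^\flat(\Q)\prod_{v\in\Sigma}T^\flat(\Q_v)\prod_{p\notin\Sigma}T^\flat(\Z_p)=T^\flat(\A)$. Also $\chi_v(x_i)=1$ for all $v$ and $i$. So $\chi_v\in H_v$ for all $v$.
\end{proof}

\subsection{The conductor zeta function}\label{sec:zeta}
For $x\in T(\Q)$, consider the finite $\Gal(\Qb/\Q)$-sets
$$\cX_x=\bigsqcup_{\Lambda\in\cE}\alpha_\Lambda^{-1}(x),\qquad\cE^0=\{\Lambda\in\cE:d(\Lambda)=0\}.$$
Let $b(x)$ be the number of orbits on $\cX_x$ minus the number of orbits on $\cE^0$, and let $b=b(1)$. For $\Lambda\in\cE^0$ the kernel of $\alpha_\Lambda$ is non-trivial, so each orbit in $\cE^0$ lies under at least two orbits in $\cX_1$. Hence $b\geq1$. We put $\cN(Y)=Y^A(\log Y)^{b-1}$.

\begin{proposition}\label{mean}
Let $\Sigma$ be large and $R=\bigoplus_{p\notin\Sigma}R_p$, where $R_p$ is a subgroup of $T(\Z_p)^\wedge$ containing the extremal characters. Then there is $\kappa_R>0$ such that, as $Y\to\infty$,
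$$\sum_{\substack{\eta\in R\\q(\eta)\leq Y}}1\sim\kappa_R\,\cN(Y),\qquad\text{and}\qquad\sum_{\substack{\eta\in R\\q(\eta)\leq Y}}\eta(x)=o(\cN(Y))\quad\text{for each }x\in\Gamma\smallsetminus\cB .$$
\end{proposition}
\begin{proof}
For $x\in\Gamma$ let $Z(s,x)=\sum_{\eta\in R}\eta(x)q(\eta)^{-s}$. For a finite Galois set $\cX$, let $\zeta(s,\cX)$ be the product of the Dedekind zeta functions attached to its orbits. Let $\cX_{x,j}$ and $\cE^0_j$ be the parts of $\cX_x$ and $\cE^0$ with $a(\Lambda)=j$. For all but finitely many $p$, the number $n_{p,\Lambda}(x)$ counts the fixed points of Frobenius on $\alpha_\Lambda^{-1}(x)$. So Proposition \ref{localfactor} gives
$$Z(s,x)=\Psi(s,x)\prod_{j=1}^m\frac{\zeta(1+j(s-A),\cX_{x,j})}{\zeta(1+j(s-A),\cE_j^0)} .$$
Here $\Psi(s,x)$ is an Euler product converging absolutely in an open half-plane containing $\real s\geq A$, and $\Psi(A,1)>0$. Dedekind zeta functions do not vanish on $\real s=1$. Thus $Z(s,x)$ is holomorphic on $\real s\geq A$, apart from a possible pole at $A$ of order at most $b(x)$. For $x=1$ the order is exactly $b$, and Theorem \ref{delange} gives the first assertion.

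If a Galois element stabilizes $\Lambda$, then its fixed set in $\alpha_\Lambda^{-1}(x)$ is either empty or a coset of its fixed set in $\alpha_\Lambda^{-1}(1)$. For $x\notin\cB$ the first alternative occurs for some element and some $\Lambda\in\cE$. Burnside's lemma then gives $b(x)<b$. The coefficients of $Z(s,x)$ are real, since $R$ is closed under inversion, and they are dominated by those of $Z(s,1)$. We apply Theorem \ref{delange} to $Z(s,1)+Z(s,x)$ and subtract the first assertion.
\end{proof}

\subsection{Global convergence}
Taking $R_p=T(\Z_p)^\wedge$ in Proposition \ref{mean}, we obtain, for any fixed $C$,
\begin{equation}\label{upper}
\#\{\eta:q(\eta)\leq CX/t\}\ll t^{-A}\cN(X)\qquad(X\geq2,\ t\geq1).
\end{equation}
Let $f\in C_c(\Omega_\Sigma)$ be non-negative with integral $1$. If $\chi\in\cA(2X)$ and $f(\omega^{-1}\chi_\Sigma)\neq0$, then $q(\chi)\leq CX/\tc_\Sigma(\omega)$ for some $C=C(f)$. Hence for any function $\Phi\geq0$ on $\cA$,
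\begin{equation}\label{cover}
\sum_{\chi\in\cA(2X)}\Phi(\chi)\leq\int_{\Omega_\Sigma}\ \sum_{q(\chi)\leq CX/\tc_\Sigma(\omega)}f(\omega^{-1}\chi_\Sigma)\Phi(\chi)\,d\omega .
\end{equation}

\begin{lemma}\label{tight}
We have $|\cA(X)|\ll\cN(X)$. Moreover, let $\eps>0$.
\begin{enumerate}
\item For each large $\Sigma$ there is a compact subset of $\Omega_\Sigma$ containing $\chi_\Sigma$ for all but $\eps\cN(X)$ of the $\chi\in\cA(X)$.
\item If $\Sigma$ is sufficiently large, then $|\cA(X)\smallsetminus\cA_\Sigma|\leq\eps\cN(X)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The sum of $f$ over any coset of $\Gamma^\perp$ is $O(1)$. So for $\Phi\leq1$ the integrand in \eqref{cover} is $O(\tc_\Sigma(\omega)^{-A}\cN(X))$, by \eqref{upper}. The function $\tc_\Sigma^{-A}$ is integrable by Propositions \ref{gaugep} and \ref{gaugeinf}. This proves the upper bound and (1).

Now keep one large set fixed, and let $z$ exceed its primes. Prescribing the component $\eta_p$ at a prime $p>z$ saves a further factor $p^{-Aa(\eta_p)}$ in \eqref{upper}. By Proposition \ref{localfactor}, the number of $\chi\in\cA(X)$ with $\eta_p$ non-extremal for some $p>z$ is therefore $O(z^{-\delta}\cN(X))$. With Lemma \ref{cells}(1), this proves (2).
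\end{proof}

\section{Final counting}

\subsection{Proof of Theorem \ref{MT1}}\label{sec:pf1}
Let $\Sigma$ be large and take $R_p=R_p^\flat$. By Lemma \ref{cells}(1),(2), Proposition \ref{mean} and Weyl's criterion, the restrictions to $\Gamma$ of the $\eta\in R$ with $q(\eta)\leq Y$ become equidistributed in the compact group
$$(\Gamma/(\Gamma\cap\cB))^\wedge=H'_\Sigma/\Gamma^\perp .$$
Apply this to the periodization of $f\in C_c(H'_\Sigma)$ over $\Gamma^\perp$. By \eqref{pairs}, for a suitable Haar measure on $H'_\Sigma$,
$$\sum_{\chi\in\cA_\Sigma,\ q(\chi)\leq Y}f(\chi_\Sigma)=\Big(\int_{H'_\Sigma}f+o(1)\Big)\cN(Y).$$
Split $f$ by a partition of unity into pieces on whose supports $\fc_\Sigma$ is almost constant. Since $\cN(X/t)\sim t^{-A}\cN(X)$ for fixed $t$, we find
\begin{equation}\label{limitformula}
\sum_{\chi\in\cA_\Sigma(X)}f(\chi_\Sigma)=\Big(\int_{H'_\Sigma}f\,\fc_\Sigma^{-A}+o(1)\Big)\cN(X).
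\end{equation}
The upper bound in Lemma \ref{tight} now shows that $\fc_\Sigma^{-A}$ is integrable on $H'_\Sigma$. Lemma \ref{tight}(1) then extends \eqref{limitformula} to all bounded continuous $f$.

Let $\cC=\chi^0\cA_0$, and suppose that $\chi^0$ is unramified outside $\Sigma$. By Lemma \ref{cells}(3),(4), the cell $\cC$ consists of the $\chi\in\cA_\Sigma$ for which $\chi_\Sigma$ lies in the open and closed subset $\prod_{v\in\Sigma}\chi^0_vH_v$ of $H'_\Sigma$. So \eqref{limitformula} gives $|\cC(X)|\sim\kappa_\cC\cN(X)$ with $\kappa_\cC>0$. It also shows that $\chi_\Sigma$, for $\chi\in\cC(X)$, is equidistributed with respect to $\bigotimes_{v\in\Sigma}\nu_{\cC,v}$. As $\Sigma$ can be enlarged at will, this is equidistribution with respect to $\nu_\cC$.

Finally, let $\eps>0$. By Lemma \ref{tight} there are $\Sigma$ and a compact subset of $H'_\Sigma$ such that all but $2\eps\cN(X)$ members of $\cA(X)$ lie in $\cA_\Sigma$ and have $\chi_\Sigma$ in that subset. The subset meets finitely many cosets of $H_\Sigma$, so these characters lie in a fixed finite set of cells. Hence $|\cA(X)|\sim(\sum_\cC\kappa_\cC)\cN(X)$, the sum being finite. The theorem follows. \qed

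\subsection{Proof of Theorem \ref{MT2}}\label{sec:pf2}
Let $\chi^0\in\cC$ have parameter $\varphi$, let $\Sigma$ be as above, and let $p\notin\Sigma$. The unramified characters in $H_p$ form a compact open subgroup $H_p^{\rm ur}$, and $H_p/H_p^{\rm ur}$ embeds in $T(\Z_p)^\wedge$. By Lemma \ref{wild},
\begin{equation}\label{ramprob}
\nu_{\cC,p}(\text{ramified characters})\leq\sum_{\eta\neq1}p^{-Aa(\eta)}\ll p^{-1}.
\end{equation}
The rest of $\nu_{\cC,p}$ is a multiple of Haar measure on $\chi_p^0H_p^{\rm ur}$.

Since the $x_i$ are integral at $p$, the group $H_p^{\rm ur}$ is the dual of $X_*^\sigma/(\Lambda^\flat)^\sigma$. The latter embeds in $X_*/\Lambda^\flat$, whose dual is $D$. So $D$ surjects onto $H_p^{\rm ur}$. By \eqref{satake}, up to an error $O(p^{-1})$ in total variation, $\nu_{\cC,p}$ is the law of the unramified character with Frobenius parameter
\begin{equation}\label{law}
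t\,\varphi(\Fr_p),\qquad t\text{ Haar distributed in }D .
\end{equation}
Let $\Phi$ be a continuous class function on $\widehat T_u\rtimes G$. Then so is $g\mapsto\int_D\Phi(tg)\,dt$, because $D$ is normal. Theorem \ref{hecke} gives
\begin{equation}\label{primeaverage}
\lim_{y\to\infty}\frac1y\sum_{p<y,\ p\notin\Sigma}\log p\int_D\Phi(t\varphi(\Fr_p))\,dt=\int_{\ST_\cC}\Phi(g)\,dg .
\end{equation}
This proves the statement for $\cC$. The statement for the whole family follows by dominated convergence. \qed

\subsection{Proof of Theorem \ref{MT3}}\label{sec:pf3}
Fix $\lambda\in\Lambda^\flat\smallsetminus\{0\}$, and a large $\Sigma$ containing the places at which conditions are imposed. By Theorem \ref{MT1}, imposing the conditions amounts to conditioning the limit measure on them. This multiplies the weight of a cell $\cC$ by a factor proportional to $\prod_v\nu_{\cC,v}(B_v)$, and does not change $\nu_{\cC,p}$ for $p\notin\Sigma$.

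\emph{Construction of cells.} Let $\ell$ be any prime with $\lambda\notin\ell X_*$. Adjoin to $K$ the $\ell$th roots of unity and $\ell$th roots of the coordinates of generators of $\Gamma\subset X_*\otimes K^\times$. Choose a prime $p'\notin\Sigma$ which splits completely in the resulting field. Then $\Gamma$ maps into the $\ell$th powers in $T(\F_{p'})=X_*\otimes\F_{p'}^\times$. This group has a character $\eta$ of order $\ell$ with $\eta\circ\lambda\neq1$.

By \eqref{pairs}, the pair $(1,\eta)$ defines $\chi\in\cA$ of order $\ell$ with $\chi_\Sigma=1$. The Hecke character $\theta=\theta_{\chi,\lambda}$ is ramified above $p'$, so it has order $\ell$. Let $\cC_i=\chi^i\cA_0$ for $0\leq i<\ell$. For $v\in\Sigma$ the trivial character lies in the support of $\nu_{\cC_i,v}$. So each $\cC_i$ has positive weight, with or without the local conditions.

\emph{Failure of {\rm(iv)}.} Since $M$ spans $X_*$, there is a representation $\rho$ of $U(m)$, a tensor product of copies of the standard representation and its dual, such that $\lambda$ is a weight of $\rho\circ r$. For $\zeta\in\C$, let $Z_\zeta$ be the set of $g\in U(m)$ for which $\zeta$ is an eigenvalue of $\rho(g)$.

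The subgroup $\ST_{\cC_1}\cap\widehat T=D\varphi(C_K)$ is open in $\ST_{\cC_1}$. The character $\lambda$ maps it onto the image of $\theta$, which is the group of $\ell$th roots of unity. By Theorem \ref{MT2}, $\nu_\ST(Z_\zeta)>0$ for $\zeta=e^{2\pi i/\ell}$. This holds for infinitely many $\ell$.

On the other hand, let $B\subseteq U(m)$ be a compact subgroup. The function $\det(\rho(g)-\zeta)$ is real analytic on $B$. So $Z_\zeta\cap B$ has positive Haar measure only if it contains a connected component of $B$. There are finitely many components, and each is contained in $Z_\zeta$ for at most $\dim\rho$ values of $\zeta$. A finite combination of Haar measures therefore gives positive mass to only finitely many $Z_\zeta$, and cannot equal $\nu_\ST$.

\emph{Failure of {\rm(ii)}.} There is an infinite set $\mathcal P$ of primes $p\geq p_0$, outside $\Sigma\cup\{p'\}$, which split completely in $K$ and have a factor $\fp$ with $\theta(\fp)\neq1$. For $p\in\mathcal P$, use $\fp$ to identify the unramified characters of $T(\Q_p)$ with $\widehat T_u$. Let $\cY_{i,p}$ be the set of unramified representations of $\GL_m(\Q_p)$ whose Satake parameter is $r(t)$ for some $t\in\widehat T_u$ with $\lambda(t)=\theta(\fp)^i$.

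Because $r$ is faithful on $\widehat T$, a given Satake parameter comes from at most $m!$ elements $t$. The $\ell$ numbers $\theta(\fp)^i$ are distinct. So no representation lies in more than $m!$ of the sets $\cY_{i,p}$.

Let $\cY_i\subset\cY$ be the event that $\pi_p$ is unramified for infinitely many $p\in\mathcal P$, and lies in $\cY_{i,p}$ for all but finitely many of those $p$. It is a tail event, and any $m!+1$ of the $\cY_i$ have empty intersection. By \eqref{ramprob}, and since $\lambda\in\Lambda^\flat$, the event $\cY_i$ has full measure for $r_*\nu_{\cC_i}$. Hence $\nu(\cY_i)>0$.

Suppose that $\nu$ is a sum of $J$ non-zero positive product measures. By Kolmogorov's zero--one law, each $\cY_i$ has full measure for at least one of them. Each of the $J$ measures can serve at most $m!$ values of $i$. Thus $\ell\leq J\,m!$, which is false for large $\ell$. \qed

\section{Low-lying zeros}\label{sec:zeros}
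In this section $r$ is irreducible and $L=\log X$. The group $G$ permutes the distinct weights transitively, and they have equal multiplicities. We claim that
\begin{equation}\label{transitive}
\max(d(\Lambda),1)\leq\frac nm\,a(\Lambda)\qquad(\Lambda\in\cL).
\end{equation}
Indeed, let $B\subseteq M$ be a basis of $X_*\otimes\Q$. Each translate $gB$ has at least $d(\Lambda)$ members outside $\Lambda$, and the average number of such members is $na(\Lambda)/m$. For the bound with $1$, use instead a basis of $X_*/\ell X_*$, for a prime $\ell$ modulo which $\Lambda$ does not span.

It follows that $A_0=n/m$ and $\beta(n/m+\eps)\leq-\eps$. By \eqref{layers}, it also follows that $a(\eta)\geq m/n$ for every non-trivial character $\eta$ of $T(\Z_p)$ at a good prime.

\subsection{Terms of first order}
Let $\Sigma$ be large. The quotient of $T_\Sigma$ by its maximal compact subgroup is a product of copies of $\R$ and $\Z$. Let $\|x\|$ be the Euclidean norm of the image of $x\in T_\Sigma$ in this quotient. Call $f\in C_c(\Omega_\Sigma)$ \emph{admissible} if $\widehat f(x)\ll_\eps\exp(-\|x\|^{1-\eps})$ for every $\eps\in(0,1)$.

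Infinite convolutions of normalized indicator functions of intervals, as in \cite{Ingham}, give non-negative admissible approximate identities on the identity component of $\Omega_\Sigma$. So every $f\in C_c(\Omega_\Sigma)$ is a uniform limit of admissible functions supported arbitrarily near its support.

\begin{proposition}\label{firstorder}
Let $f$ be admissible, $j\geq1$ and $0<\eps<1$. Let $p_1,\dots,p_j\notin\Sigma$ be distinct primes with product $Q$. Uniformly in these primes, in $\omega\in\Omega_\Sigma$ and in $Y>0$,
$$\sum_{\chi\in\cA,\ q(\chi)\leq Y}f(\omega^{-1}\chi_\Sigma)\prod_{i=1}^j\real\tau_\chi(p_i)\ll_{f,j,\eps}Q^\eps\,Y^{n/m+\eps}.$$
\end{proposition}
\begin{proof}
By \eqref{trace} we may replace the product by $\chi(t)$, where $t\in T(\A)$ is trivial away from the $p_i$ and has valuation in $\pm M$ at each $p_i$. Let $\Gamma_t$ be the set of $x\in T(\Q)$ with $t/x\in T(\Z_p)$ for all $p\notin\Sigma$. It is a coset of $\Gamma$, and $\chi(t)=\chi_\Sigma(x)^{-1}\eta(t/x)$ for $x\in\Gamma_t$. For each $\eta$ in \eqref{pairs}, apply Poisson summation to the corresponding coset of $\Gamma^\perp$. This bounds our sum by a constant times
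\begin{equation}\label{poisson}
\sum_{x\in\Gamma_t}|\widehat f(x)|\,\Big|\sum_{q(\eta)\leq Y}\eta(t/x)\Big| .
\end{equation}

No $x\in\Gamma_t$ lies on a subtorus $\alpha_\Lambda(T_\Lambda)$ with $d(\Lambda)\geq1$. For if it did, then being rational it would lie on all the conjugate subtori. Its valuation at $p_1$, which is a weight up to sign, would belong to $g\Lambda\otimes\Q$ for all $g\in G$. By transitivity all weights would then lie in $\Lambda\otimes\Q$, which is impossible.

So for each such $\Lambda\in\cL$ there is an algebraic character $\xi$ of $T$, taken from a fixed finite set, which is trivial on $\alpha_\Lambda(T_\Lambda)$ and has $\xi(x)\neq1$. The logarithmic height of $\xi(x)\in K^\times$ is $O(H)$, where $H=1+\|x\|+\log Q$; the component of $x$ along $S^+$ is controlled by the product formula. Thus $\xi(x)-1$ has $O(H)$ prime divisors. It follows that Lemma \ref{generic} applies to $t/x$ at all but $O(H)$ primes.

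Put $s=n/m+\eps$. The inner sum in \eqref{poisson} is at most
$$Y^s\prod_{p\notin\Sigma}\ \sum_{i\geq0}p^{-is}\,\Big|\sum_{a(\eta_p)=i}\eta_p(t/x)\Big| .$$
Only $i=0$ and $i\geq m/n$ occur. So the factor at $p$ is $1+O(p^{-1-\eps})$ wherever Lemma \ref{generic} applies. At the other $O(H)$ primes it is $1+O(p^{-\eps})$, by Lemma \ref{wild}. The product is therefore
$$\ll\exp\big(O(H^{1-\eps})\big)\ll Q^\eps\exp\big(O(\|x\|^{1-\eps})\big).$$
Since $f$ is admissible and $\Gamma_t$ is a coset of a fixed lattice, the sum over $x$ converges uniformly.
\end{proof}

\subsection{Terms of second order}

\begin{lemma}\label{atoms}
Let $\cC$ be a cell and $\lambda\in X_*\smallsetminus\Lambda^\flat$. Then $\max_\theta\#\{\chi\in\cC(X):\theta_{\chi,\lambda}=\theta\}=o(\cN(X))$.
\end{lemma}
\begin{proof}
Let $p$ be a large prime which splits completely in $K$. The value $\chi_p(\lambda(p))$ is determined by $\theta_{\chi,\lambda}$. Since $\lambda$ is non-trivial on $D$, the description \eqref{law} shows that the law of this value under $\nu_{\cC,p}$ has no atom of mass greater than $2/3$. For $j$ such primes, the joint limit law has no atom of mass greater than $(2/3)^j$. Under weak convergence on a compact metric space, the upper limit of the largest atom is at most the largest atom of the limit. Apply Theorem \ref{MT1} and let $j\to\infty$.
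\end{proof}

The next lemma is a standard combination of the Hal\'asz--Montgomery method with Selberg's sieve, as used for log-free zero density estimates.

\begin{lemma}\label{biased}
Fix a number field $F$, constants $B,\eps>0$, and a bounded function $g$ on $[0,\infty)$ with bounded support. For large $X$, there are only $O(1)$ unitary Hecke characters $\theta$ of $F$, trivial on $\R_{>0}$ and of analytic conductor at most $X^B$, such that
$$\Big|\sum_{\fq}\theta(\fq)\frac{\log\Nm\fq}{L\,\Nm\fq}\,g\Big(\frac{\log\Nm\fq}{L}\Big)\Big|\geq\eps .$$
\end{lemma}
\begin{proof}
Suppose that $g$ is supported in $[0,C]$ with $C\geq1$. Fix $\vartheta\in(0,1)$ so small that the primes of norm at most $z=X^\vartheta$ contribute at most $\eps/2$. Let $S(\theta)$ be the rest of the sum. For an integer $j$ to be chosen,
$$S(\theta)^j=\sum_\fn c(\fn)\frac{\theta(\fn)}{\Nm\fn}.$$
Here $c(\fn)\ll_j1$ is supported on ideals with $X^{j\vartheta}\leq\Nm\fn\leq X^{jC}$ having no prime factor of norm at most $z$.

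Let $\rho_\fd$ be Selberg's weights, supported on $\Nm\fd\leq z$. Thus $\rho_{(1)}=1$, $|\rho_\fd|\leq1$, and $\sum\rho_\fd\rho_{\fd'}/\Nm[\fd,\fd']\ll1/\log z$. Let $W\geq0$ be smooth, supported in $[j\vartheta/2,2jC]$, and equal to $1$ on $[j\vartheta,jC]$. The weight
$$\varpi(\fn)=\Big(\sum_{\fd\mid\fn}\rho_\fd\Big)^2W\Big(\frac{\log\Nm\fn}{L}\Big)$$
equals $1$ on the support of $c$.

For distinct $\theta,\theta'$ the $L$-function of $\theta\overline{\theta'}$ is entire. Mellin inversion, a shift to the critical line and the convexity bound give
$$\sum_\fn\varpi(\fn)\frac{\theta(\fn)\overline{\theta'(\fn)}}{\Nm\fn}\ll_jX^{O(1)-j\vartheta/4},$$
where the $O(1)$ is independent of $j$. Fix $j$ so that this is $o(1)$. The same calculation with the pole of $\zeta_F$ gives $\sum\varpi(\fn)/\Nm\fn\ll L/\log z\ll1$.

In any inner product space, $\sum_i|\langle c,v_i\rangle|^2\leq\|c\|^2\max_i\sum_{i'}|\langle v_i,v_{i'}\rangle|$; see \cite[Ch.~1]{Montgomery}. Use this with the weight $\varpi(\fn)/\Nm\fn$. If there are $J$ characters as in the statement, we obtain $J(\eps/2)^{2j}\ll1+o(J)$.
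\end{proof}

\begin{proposition}\label{secondorder}
Let $g$ be smooth and compactly supported on $[0,\infty)$. Let $\Phi_\chi(p)$ be $|\tau_\chi(p)|^2$, $\tau_\chi(p)^2$ or $\tau_\chi(p^2)$, and let $I$ be $i_1(\cC)$, $i_2(\cC)$ or $i_3(\cC)$, respectively. For $\chi$ uniformly distributed in $\cC(X)$, we have
$$\sum_p\frac{\log p}{Lp}\,g\Big(\frac{\log p}{L}\Big)\Phi_\chi(p)\longrightarrow I\int_0^\infty g(t)\,dt\qquad\text{in probability}.$$
\end{proposition}
\begin{proof}
The primes $p\leq L$ and the primes at which $\chi$ ramifies contribute $O(L^{-1}\log L)$. At the other primes, $\Phi_\chi(p)$ is the value of a fixed virtual character $\Phi$ of $\widehat T_u\rtimes G$ on the Frobenius parameter of $\chi_p$. By \eqref{satake}, it is a finite sum
$$\Phi_\chi(p)=\sum_{\lambda\in X_*^\sigma}c_{\sigma,\lambda}\,\chi_p(\lambda(p)),$$
whose coefficients depend only on $\lambda$ and on the Frobenius element $\sigma$ of the chosen $\fp\mid p$. We average this identity over the primes $\fp\mid p$.

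The terms with $\lambda\in\Lambda^\flat$ are constant on $\cC$, and add up to $\int_D\Phi(t\varphi(\Fr_p))\,dt$. By \eqref{primeaverage} and partial summation, they give the asserted limit.

Now fix $\sigma$ and $\lambda\in X_*^\sigma\smallsetminus\Lambda^\flat$, and let $F$ be the fixed field of $\sigma$. The primes $\fp$ with Frobenius $\sigma$ correspond to the degree one primes $\fq$ of $F$ with Frobenius $\sigma$ in $K/F$. For these, $\chi_p(\lambda(p))=\theta(\fq)$, where $\theta=\chi\circ\Nm_{F/\Q}\circ\lambda$. We detect the Frobenius condition by the characters $\psi$ of the cyclic group $\Gal(K/F)$. Primes of higher degree contribute $O(L^{-1})$. We are left with a fixed linear combination of the sums in Lemma \ref{biased}, for the characters $\theta\psi$.

We have $(\theta\psi)\circ\Nm_{K/F}=\theta_{\chi,\lambda}$, which is a fixed monomial in the $\theta_{\chi,\mu}$, $\mu\in M$. So $\theta\psi$ has conductor $X^{O(1)}$, by \eqref{condp} and \eqref{kappa}. By Lemma \ref{biased}, the sums are smaller than $\eps$ unless $\theta_{\chi,\lambda}$ belongs to a set of $O_\eps(1)$ characters. By Lemma \ref{atoms}, this happens with probability $o(1)$.
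\end{proof}

\subsection{Proof of Theorem \ref{MT4}}
Suppose first that $r\circ\varphi$ contains the trivial representation. Then one $\theta_{\chi,\mu}$ is trivial, and hence all are. So $\chi$ is unramified at the good primes and $\chi^{|G|}=1$. There are finitely many such $\chi$. For each of them $\Delta_X(\chi)\ll X^{u/2}$, so they contribute $O(X^{ku})=o(\cN(X))$ to the first $2k$ moments.

For every other $\chi\in\cA(X)$, Weil's explicit formula \cite{Weil}, Stirling's formula and \eqref{kappa} give
$$\Delta_X(\chi)=\widehat h(0)\frac{\log\fc(\chi)}{L}-\frac2L\sum_p\sum_{j\geq1}\frac{\log p}{p^{j/2}}\,\widehat h\Big(\frac{j\log p}{L}\Big)\real\tau_\chi(p^j)+O(L^{-1}).$$
The terms with $j\geq3$, and those with $j=1$ and $p\leq L$, contribute $O(L^{-1/2})$. For $p>L$ and any $\chi\in\cA$, put
$$y_p=-\frac{2\log p}{L\sqrt p}\,\widehat h\Big(\frac{\log p}{L}\Big)\real\tau_\chi(p),\qquad P=\sum_{p>L}y_p,\qquad V=\sum_{p>L}y_p^2 .$$
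Both $\Delta_X-P$ and $V$ are bounded. Since $|\cC(X)|\sim\kappa_\cC\cN(X)$, we have $\log\fc(\chi)/L\to1$ in probability on $\cC(X)$. Proposition \ref{secondorder} then shows that, in probability,
\begin{equation}\label{inprob}
\Delta_X-P\to\widehat h(0)-\tfrac12i_3(\cC)h(0),\qquad V\to V_\cC:=\big(i_1(\cC)+i_2(\cC)\big)\int_\R|t|\,\widehat h(t)^2\,dt .
\end{equation}

Let $e_j$ be the $j$th elementary symmetric function of the $y_p$. Define the Hermite polynomials by $\sum_j\mathrm{He}_j(P;V)z^j/j!=\exp(Pz-Vz^2/2)$. Since $\sum_p|y_p|^i\ll L^{-1}$ for $i\geq3$, Newton's identities give
\begin{equation}\label{newton}
j!\,e_j=\mathrm{He}_j(P;V)+O\big(L^{-1}(1+|P|)^j\big).
\end{equation}

The function $\widehat h$ is supported in $[-u',u']$ for some $u'$ with $ku'<A-n/m$. Sum Proposition \ref{firstorder} over $L<p_1<\dots<p_j\leq X^{u'}$, with $\eps$ small. We obtain $s>n/m$ and $\delta'>0$ such that, for every large $\Sigma$, every admissible $f$ and $X$ sufficiently large,
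\begin{equation}\label{ej}
\sum_{q(\chi)\leq Y}f(\omega^{-1}\chi_\Sigma)\,e_j(\chi)\ll_fX^{A-\delta'}(Y/X)^s\qquad(1\leq j\leq2k).
\end{equation}
By \eqref{newton}, $P^{2k}\leq2\,(2k)!\,e_{2k}+O(1)$. Take $\Phi=P^{2k}$ and a non-negative admissible $f$ in \eqref{cover}, and apply \eqref{upper} and \eqref{ej}. As $s>A_0$, the integral over $\omega$ converges, and
\begin{equation}\label{moment}
\sum_{\chi\in\cA(2X)}P(\chi)^{2k}\ll\cN(X).
\end{equation}

We next show that
\begin{equation}\label{ejcell}
\sum_{\chi\in\cC(X)}e_j(\chi)=o(\cN(X))\qquad(1\leq j\leq k).
\end{equation}
Let $\cC=\chi^0\cA_0$ and let $\eps>0$ be small. Choose $\Sigma$ as in Lemma \ref{tight}(2), with $\chi^0$ unramified outside $\Sigma$. By Lemma \ref{cells}(3) there is $f\in C_c(\Omega_\Sigma)$ with $0\leq f\leq1$ which vanishes on $H'_\Sigma\smallsetminus\chi^0_\Sigma H_\Sigma$ and has $\int f\,d\nu_\cC\geq1-\eps$. Split $f$ into finitely many non-negative pieces, so that $\fc_\Sigma$ is within a factor $1+\eps$ of a constant $c_i$ on the support of the $i$th piece. Approximate that piece closely by an admissible function $f_i$. The function
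$$\Theta_X(\chi)=\sum_if_i(\chi_\Sigma)\,\mathbf1_{q(\chi)\leq X/c_i}$$
is then supported in $\cA(2X)$. For large $X$ we have
$$\sum_\chi\big|\mathbf1_{\cC(X)}(\chi)-\Theta_X(\chi)\big|^2\ll\eps\,\cN(X),$$
with implied constant independent of $\eps$. Indeed, apart from the smoothing, the errors come from $\chi\notin\cA_\Sigma$, from the defect $1-f$ on $\cC$, and from conductors within a factor $1+\eps$ of $X$. These are controlled by Lemma \ref{tight}(2) and section \ref{sec:pf1}.

By \eqref{ej}, $\sum_\chi\Theta_Xe_j=o(\cN(X))$. By \eqref{newton} and \eqref{moment}, $\sum_{\cA(2X)}e_j^2\ll\cN(X)$. The Cauchy--Schwarz inequality bounds the sum in \eqref{ejcell} by $(O(\sqrt\eps)+o(1))\cN(X)$, which proves \eqref{ejcell}.

Combining \eqref{inprob}, \eqref{newton}, \eqref{moment} and \eqref{ejcell}, we see that the average of $\mathrm{He}_j(P;V_\cC)$ over $\cC(X)$ tends to $0$ for $1\leq j\leq k$. So the first $k$ moments of $P$ tend to those of the centered Gaussian with variance $V_\cC$. Together with \eqref{inprob} and \eqref{moment}, this proves the theorem for $\cC$. Finally, by \eqref{moment} and Cauchy--Schwarz, a set of characters of density $\eps$ contributes $O(\sqrt\eps)$ to each of the first $k$ moments over $\cA(X)$. Since $\sum_\cC w(\cC)=1$, the assertion for the whole family follows. \qed

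\begin{thebibliography}{99}

\bibitem{AC} J.~Arthur and L.~Clozel, \emph{Simple algebras, base change, and the advanced theory of the trace formula}, Ann. of Math. Stud. 120, Princeton University Press, 1989.

\bibitem{BT} V.~Batyrev and Yu.~Tschinkel, Tamagawa numbers of polarized algebraic varieties, \emph{Ast\'erisque} 251 (1998).

\bibitem{Borel} A.~Borel, Automorphic $L$-functions, in \emph{Proc. Sympos. Pure Math.} 33, Part 2, Amer. Math. Soc., 1979.

\bibitem{BP} E.~H.~Brooks and I.~Petrow, Counting automorphic forms on norm one tori, arXiv:1606.05367.

\bibitem{BM} F.~Brumley and D.~Mili\'cevi\'c, Counting cusp forms by analytic conductor, arXiv:1805.00633.

\bibitem{Delange} H.~Delange, G\'en\'eralisation du th\'eor\`eme de Ikehara, \emph{Ann. Sci. \'Ecole Norm. Sup.} 71 (1954).

\bibitem{FI} \'E.~Fouvry and H.~Iwaniec, Low-lying zeros of dihedral $L$-functions, \emph{Duke Math. J.} 116 (2003).

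\bibitem{FLN} C.~Frei, D.~Loughran and R.~Newton, The Hasse norm principle for abelian extensions, \emph{Amer. J. Math.} 140 (2018).

\bibitem{HR1} C.~P.~Hughes and Z.~Rudnick, Mock-Gaussian behaviour for linear statistics of classical compact groups, arXiv:math/0206289.

\bibitem{HR2} C.~P.~Hughes and Z.~Rudnick, Linear statistics of low-lying zeros of $L$-functions, arXiv:math/0208230.

\bibitem{Ingham} A.~E.~Ingham, A note on Fourier transforms, \emph{J. London Math. Soc.} 9 (1934).

\bibitem{IS} H.~Iwaniec and P.~Sarnak, Perspectives on the analytic theory of $L$-functions, \emph{Geom. Funct. Anal.}, Special Volume, Part II (2000).

\bibitem{KST} J.-L.~Kim, S.~W.~Shin and N.~Templier, Asymptotic behavior of supercuspidal representations and Sato--Tate equidistribution for families, arXiv:1610.07567.

\bibitem{Langlands} R.~P.~Langlands, Representations of abelian algebraic groups, \emph{Pacific J. Math.} 181 (1997).

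\bibitem{Les1} D.~Lesesvre, Counting and equidistribution for quaternion algebras, arXiv:1810.02787.

\bibitem{Les2} D.~Lesesvre, Low-lying zeros of $L$-functions for quaternion algebras, arXiv:1810.13257.

\bibitem{LS} D.~Loughran and T.~Santens, Malle's conjecture and Brauer groups of stacks, preprint, 2024.

\bibitem{Montgomery} H.~L.~Montgomery, \emph{Topics in multiplicative number theory}, Lecture Notes in Math. 227, Springer, 1971.

\bibitem{Petrow} I.~Petrow, The Weyl law for algebraic tori, arXiv:1808.09991.

\bibitem{SST} P.~Sarnak, S.~W.~Shin and N.~Templier, Families of $L$-functions and their symmetry, in \emph{Families of automorphic forms and the trace formula}, Springer, 2016; arXiv:1401.5507.

\bibitem{Serre} J.-P.~Serre, \emph{Abelian $\ell$-adic representations and elliptic curves}, Benjamin, 1968.

\bibitem{ShinTemplier} S.~W.~Shin and N.~Templier, Sato--Tate theorem for families and low-lying zeros of automorphic $L$-functions, \emph{Invent. Math.} 203 (2016).

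\bibitem{Tate} J.~Tate, Number theoretic background, in \emph{Proc. Sympos. Pure Math.} 33, Part 2, Amer. Math. Soc., 1979.

\bibitem{Waxman} E.~Waxman, Lower order terms for the one-level density of a symplectic family of Hecke $L$-functions, arXiv:1905.10362.

\bibitem{Weil} A.~Weil, Sur les formules explicites de la th\'eorie des nombres, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 36 (1972).

\bibitem{Wood} M.~M.~Wood, On the probabilities of local behaviors in abelian field extensions, \emph{Compos. Math.} 146 (2010).

\end{thebibliography}

\end{document}
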